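\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ld}{{}^L}
\newcommand{\lc}{{}^c}
\newcommand{\chG}{\check{G}}
\newcommand{\chH}{\check{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\pH}{{}^p\mathcal{H}}
\newcommand{\cHck}{\mathcal{H}\mathrm{ck}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
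\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[A short proof of modular functoriality]{A short proof of modular functoriality\\ in the Local Langlands Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the fixed group, assumed connected, of an automorphism of prime order $\ell$ of a reductive group $G$ over a local field of residue characteristic $p\neq\ell$. Feng proved the conjecture of Treumann--Venkatesh that Tate cohomology realizes mod-$\ell$ functoriality between $H$ and $G$ for Fargues--Scholze parameters. We give a short proof in the same generality. The main new point is to obtain the homomorphism of $L$-groups as an $L$-parameter of the Brauer functor, so that this functor need not be given a monoidal structure.
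\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Modular Langlands functoriality}
Let $E$ be a non-archimedean local field with residue field $\F_q$ of characteristic $p$, and let $k$ be an algebraically closed field of characteristic $\ell\neq 0,p$. Let $\sigma$ be an automorphism of order $\ell$ of a connected reductive group $G$ over $E$, such that $H=G^\sigma$ is connected reductive. Put $\Sigma=\langle\sigma\rangle$ and $N=1+\sigma+\dots+\sigma^{\ell-1}$. A smooth representation $\Pi$ of $G(E)\rtimes\Sigma$ has Tate cohomology groups
\[
\rT^0(\Pi)=\Pi^\sigma/N\Pi,\qquad \rT^1(\Pi)=\ker(N\mid\Pi)/(1-\sigma)\Pi,
\]
which are smooth representations of $H(E)$.

Treumann and Venkatesh \cite{TV} predicted that passing from $\Pi$ to $\rT^j(\Pi)$ is descent along a homomorphism $\ld H\to\ld G$, which in general exists only in characteristic $\ell$. Feng \cite{Fe} proved this for the correspondence $\Pi\mapsto\rho_\Pi$ of Fargues--Scholze \cite{FS}. His theorem is a main input to the comparison of that correspondence with Kaletha's \cite{CF}. The purpose of this paper is to simplify its proof.

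\subsection{The conjectures of Treumann--Venkatesh}\label{ssec: statement}
The homomorphism is required to have a prescribed effect on unramified parameters. Suppose that $K\subset G(E)$ is a $\sigma$-stable hyperspecial subgroup, that $K^\sigma$ is hyperspecial in $H(E)$, and that $(G(E)/K)^\sigma=H(E)/K^\sigma$. Restriction of $k$-valued functions is then a homomorphism $\Br\colon\sH(G,K)^\sigma\to\sH(H,K^\sigma)$ of Hecke algebras. The \emph{normalized Brauer homomorphism} \cite[\S4]{TV} is the $k$-algebra map $\br\colon\sH(G,K)\to\sH(H,K^\sigma)$ given on $\F_\ell$-valued functions by
\[
\br(h)=\Br\bigl(h*\sigma(h)*\dots*\sigma^{\ell-1}(h)\bigr).
\]
Write $\rho_\chi$ for the Satake parameter of a character $\chi$ of a spherical Hecke algebra, and $\sim$ for conjugacy under the dual group. An $L$-homomorphism $\psi\colon\ld H\to\ld G$ is \emph{$\sigma$-dual} if $\rho_{\chi\circ\br}\sim(\psi\circ\rho_\chi)^{\mathrm{ss}}$ for every such $K$ and every character $\chi$ of $\sH(H,K^\sigma)$.

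\begin{thm}[{Feng \cite[Theorems 1.2.1 and 1.3.1]{Fe}}]\label{thm: main}
There is an $L$-homomorphism $\psi\colon\ld H\to\ld G$ over $k$ with the following properties.
\begin{enumerate}
\item It is $\sigma$-dual.
\item Let $\Pi$ be an irreducible smooth $k$-representation of $G(E)$ with ${}^\sigma\Pi\cong\Pi$, extended to $G(E)\rtimes\Sigma$ as in \cite[Proposition 6.1]{TV}. Put $\Pi^{(\ell)}=\Pi\otimes_{k,\mathrm{Frob}}k$. If $\pi$ is an irreducible $H(E)$-subquotient of $\rT^0(\Pi)$ or $\rT^1(\Pi)$, then
\[
\rho_{\Pi^{(\ell)}}\sim(\psi\circ\rho_\pi)^{\mathrm{ss}}.
\]
\end{enumerate}
\end{thm}

\subsection{Further results}
Both parts follow from one identity between excursion operators, valid for all bounded complexes of smooth representations (Theorem \ref{thm: operators}). It also gives the derived form \cite[Theorem 9.1.1]{Fe} of the conjecture (Corollary \ref{cor: derived}).

Our proofs apply to every $\psi$ satisfying the formula \eqref{eq: psi}. The particular homomorphism constructed by Feng satisfies it (Remark \ref{rem: comparison}), so we recover his statements for his $\psi$. We do not reprove his intermediate theorem that the Brauer functor is a tensor functor. The point of the argument is that this theorem is not needed.

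\subsection{Methods}
Like Feng, we start from a \emph{Brauer functor} between the Satake categories of $G$ and $H$. The proof differs from his in three places.

First, Feng obtains $\psi$ by Tannaka duality. For this the Brauer functor must be exact, symmetric monoidal and compatible with fiber functors, which requires cup products on Tate constructions, a parity shift, sign corrections, and an analysis of fusion \cite[\S\S4.4, 6.3--6.5]{Fe}. We use only that the functor is additive, Galois equivariant, compatible with merging legs, and nonzero on inclusions of the unit object. This is the kind of structure from which V.~Lafforgue extracts an $L$-parameter, with $\ld H$ now in the role of the Galois group. Evaluating the functor on the regular representation of $\chG$ produces $\psi$ by linear algebra.

Second, since no products are needed, we can replace Tate categories and Tate constructions by equivariant homology in large degrees. This is a colimit, so it commutes with all the sheaf operations that occur. The Smith theory we need is the single Proposition \ref{prop: localization}.

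Third, Feng computes the fixed points on moduli of local shtukas, compares excursion operators on compact inductions, and reaches general representations through Hecke algebras \cite[\S\S5.4, 8, 9]{Fe}. We work directly with $\Pi$. The inclusion $\Pi^\sigma\subset\Pi$ gives a map of sheaves on the affine Grassmannian of $H$. A map suffices, because $\Pi^\sigma\to\rT^0(\Pi)$ is surjective.

\subsection{Related work}
Smith theory was applied to the Satake category by Treumann \cite{Tr}. The Brauer functor is due to Feng \cite{FeBC,Fe}, and ours is his without the parity shift. Two further ideas are his: testing local acyclicity of its values by constant terms \cite[\S6.4]{Fe}, and using perverse truncation to compare Weil group actions \cite[\S8.6]{Fe}. We prove what we need of them. Results of \cite{Fe} are used only in Remark \ref{rem: comparison}, to say what his homomorphism is.

Excursion operators are due to V.~Lafforgue \cite{La}. The use of the regular representation in \S\ref{sec: dual} adapts an idea of Drinfeld concerning the cohomology of global shtukas, explained in \cite{LaICM,LZ}. What is new here is its application to the Brauer functor, and the resulting algebraic homomorphism.

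\subsection{Organization of the paper}
In \S\ref{sec: notation} we state the results we take from \cite{FS} and \cite{Sch}. We prove the localization statement in \S\ref{sec: localization}, define the Brauer functor in \S\ref{sec: brauer}, and construct $\psi$ in \S\ref{sec: dual}. Excursion operators are compared in \S\ref{sec: excursion}, and Theorem \ref{thm: main} is deduced in \S\ref{sec: TV}.

\section{Notation and recollections}\label{sec: notation}

Let $\Gamma=\Gal(E^s/E)$, let $W_E$ be the Weil group, and let $C$ be the completion of $E^s$. Thus $\Div^1=\Spd C/\ul{W_E}$. The letter $I$ denotes a non-empty finite set, whose elements are called \emph{legs}.

\subsection{Sheaves}\label{ssec: sheaves}
For a small v-stack $Y$ we write $D(Y)$ for the $\infty$-category $\mathcal D_{\text{\'et}}(Y,\F_\ell)$ of \cite{Sch}. All functors are derived. Suppose that $f$ is compactifiable, representable in locally spatial diamonds, and of finite $\mathrm{dim.trg}$. Then $f_!$ is defined, commutes with colimits and base change, preserves $D^{\geq0}$, and sends $D^{\leq0}$ into $D^{\leq c}$ for some $c$ \cite[\S22]{Sch}.

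\subsection{Geometric Satake}
For $S\to(\Div^1)^I$ let $r_G\colon\Gr_{G,S}\to S$ be the Beilinson--Drinfeld Grassmannian and $\cHck_{G,S}$ the local Hecke stack. Complexes on them are always supported on a finite union of Schubert varieties. In $\Gr_{G,S}$ such a union is proper over $S$, representable in spatial diamonds, and of finite $\mathrm{dim.trg}$. A complex on $\cHck_{G,S}$ and its pullback to $\Gr_{G,S}$ are denoted by the same letter.

\subsubsection{Perversity}\label{sssec: perverse}
There is a relative perverse t-structure on $\cHck_{G,S}$, for which pullback in $S$ is t-exact \cite[VI.7.1, VI.7.4]{FS}. By its definition, $D^{\leq-d}\subset{}^pD^{\leq0}\subset D^{\leq0}$ on a support of relative dimension at most $d$. In particular the two t-structures have the same bounded objects. The category $\Sat_G(S)$ of \emph{Satake sheaves} consists of the perverse sheaves that are universally locally acyclic (ULA) over $S$. Both conditions are \'etale local on $S$.

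\subsubsection{Weight functors}\label{sssec: weights}
Let $B=TU$ be a Borel subgroup over a finite Galois extension $E'/E$, with $T$ split. \'Etale locally on $S$ we may replace $G$ by $G_{E'}$.\footnote{Use the open part of $(\Div^1_{E'})^I$ where no leg is a nontrivial Galois translate of another. It surjects onto $(\Div^1)^I$, and over it the Fargues--Fontaine curves for $E$ and $E'$ have the same completion along the legs.} A geometric fiber of $\Gr_{G,S}$ is a product, over the distinct legs, of sets
\begin{equation}\label{eq: iwasawa}
G(\mathsf F)/G(\mathsf O)=\coprod_{\lambda\in X_*(T)}t^\lambda\cdot U(\mathsf F)/U(\mathsf O).
\end{equation}
Here $\mathsf O$ is a complete discrete valuation ring containing $E'$, with uniformizer $t$ and fraction field $\mathsf F$. The locus $\Gr^\nu_{G,S}$ where the $\lambda$'s add up to $\nu$ is locally closed \cite[VI.3.1]{FS}, and a given support meets only finitely many of these loci. Put
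\[
F_\nu(X)=r_{G!}\bigl(X|_{\Gr^\nu_{G,S}}\bigr)[\langle2\rho_G,\nu\rangle]\in D(S).
\]
These are the components of the normalized constant term, pushed forward along the ind-finite map $\Gr_{T,S}\to S$. Each $F_\nu$ is t-exact from the perverse to the standard t-structure \cite[VI.7.4]{FS}. A complex $X$ is ULA if and only if every $F_\nu(X)$ is locally constant with perfect fibers \cite[VI.6.4]{FS}. Over a geometric point of $\Div^1$, the fiber functor of the Satake category is canonically $\bigoplus_\nu F_\nu$ \cite[\S\S VI.7, VI.11]{FS}.

\subsubsection{The equivalence}
Let $\chG$ be the dual group over $\F_\ell$, with the Galois action coming from Geometric Satake. Put $\lc G=\chG\rtimes\Gamma$, an affine group scheme over $\F_\ell$. We fix $\sqrt q\in k$, which identifies $\chG_k\rtimes W_E$ with $\ld G$, and likewise for $H$. We write $\Rep$ for finite-dimensional algebraic representations over $\F_\ell$. Continuous actions of $W_E$ on such spaces have finite image, so \cite[VI.10.3, VI.11.1]{FS} gives equivalences
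\[
\Rep(\lc G^I)\xrightarrow{\sim}\Sat_G((\Div^1)^I),\qquad V\mapsto\cS_V .
\]
They are linear over $\Rep(\Gamma^I)$, the category of local systems on $(\Div^1)^I$. For a surjection $I\to J$, restriction along $\lc G^J\to\lc G^I$ corresponds to base change along $(\Div^1)^J\to(\Div^1)^I$, compatibly with composition. We call this \emph{merging legs}.

Tensoring $V'$ with $\F_\ell[\Gal(E'/E)^I]$ and using adjunction gives a $\Gamma^I$-equivariant identification
\begin{equation}\label{eq: geometric maps}
\Hom_{\chG^I}(V,V')=\varinjlim_{E'}\Hom_{\Sat_G((\Div^1_{E'})^I)}(\cS_V,\cS_{V'}).
\end{equation}
By transport of structure, $\Sigma$ acts on $\chG$, commuting with $\Gamma$, and a representation of $\lc G^I\rtimes\Sigma$ gives a $\Sigma$-equivariant Satake sheaf. Perverse sheaves form an ordinary category, so such a sheaf is also an equivariant object of $D(\cHck_{G,S})$.

\subsection{Excursion operators}\label{ssec: excursion}
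A \emph{triple} $(V,\alpha,\beta)$ consists of $V\in\Rep(\lc G^I)$ and maps $\alpha\colon\one\to V$, $\beta\colon V\to\one$ equivariant for the diagonal $\chG$. Its \emph{function} is $f(g)=\beta\circ g\circ\alpha$, an element of $\cO(\chG\backslash\lc G^I/\chG)$. Every such $f$ arises in this way: let $V$ be the subrepresentation generated by $f$ under right translation, $\alpha(1)=f$, and $\beta$ evaluation at $1$.

Call a complex on $(\Div^1)^I$ \emph{geometrically constant} if its pullback to $(\Spd C)^I$ is constant. The functor $D(\F_\ell)\to D((\Spd C)^I)$ is fully faithful, by repeated use of \cite[Theorem 19.5]{Sch}. Hence geometrically constant complexes are stable under extensions, colimits and standard truncations. Let $\bar x\colon\Spd C\to(\Div^1)^I$ be the diagonal point. The stalk at $\bar x$ of a geometrically constant sheaf equals its space of sections over $(\Spd C)^I$, so it has a functorial action of $W_E^I$.

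Suppose that a functor $L$ takes Satake sheaves over $S$ to sheaves on $S$, compatibly with base change, and that $L(\cS_V)$ is geometrically constant. By \eqref{eq: geometric maps}, $\alpha$ and $\beta$ give morphisms of Satake sheaves over $\bar x$. So for $\gamma\in W_E^I$ we can form
\begin{equation}\label{eq: excursion}
L(\cS_\one)_{\bar x}\xrightarrow{\alpha}L(\cS_V)_{\bar x}\xrightarrow{\gamma}L(\cS_V)_{\bar x}\xrightarrow{\beta}L(\cS_\one)_{\bar x}.
\end{equation}
A natural transformation between two such functors, compatible with base change, intertwines these composites.

Let $\Pi$ be a smooth representation of $G(E)$ in characteristic $\ell$. The Grassmannian parametrizes modifications of the trivial $G$-bundle on the Fargues--Fontaine curve. Over the open locus where the modified bundle is geometrically trivial, its trivializations form a $\ul{G(E)}$-torsor. Let $\cP_\Pi$ be the sheaf associated with this torsor and $\Pi$, extended by zero to $\Gr_{G,S}$. For a complex $X$ on $\cHck_{G,S}$ put
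\[
\Phi_\Pi(X)=r_{G!}(\cP_\Pi\otimes X)\in D(S).
\]
Thus $\Phi_\Pi(\cS_V)$ is the stalk at the trivial bundle of the Hecke operator $T_V$ applied to the extension by zero of $\Pi$ to $\Bun_G$.\footnote{With the opposite convention for Hecke correspondences, $X$ is pulled back here through the involution of $\cHck_{G,S}$ exchanging the two bundles. This changes nothing below.} It is geometrically constant \cite[IX.2.3]{FS}, and $\Phi_\Pi(\cS_\one)=\Pi$.

The \emph{excursion operator} on $\Pi$ is \eqref{eq: excursion} for $L=\cH^0\Phi_\Pi$. It is defined for representations over $\F_\ell$ and commutes with extension of scalars. We use the following facts.
\begin{enumerate}
\item[(E1)] The operator depends only on $f$ and $\gamma$, and defines an element $\ex_G(f,\gamma)$ of the Bernstein center. The map $f\mapsto\ex_G(f,\gamma)$ is a ring homomorphism \cite[VIII.4.1]{FS}.
\item[(E2)] On an irreducible $k$-representation $\Pi$ it is the scalar $f(\rho_\Pi(\gamma))$, where $\rho_\Pi$ is the semisimple Fargues--Scholze parameter \cite[IX.4.1, IX.7.1]{FS}.
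\item[(E3)] If $f(\rho(\gamma))=f(\rho'(\gamma))$ for all $I,f,\gamma$, then $\rho^{\mathrm{ss}}\sim\rho'^{\,\mathrm{ss}}$ \cite[VIII.3.2, VIII.3.8]{FS}. Functions over $\F_\ell$ suffice, since invariants commute with extension of scalars.
\end{enumerate}

\section{$\Sigma$-fixed points and localization}\label{sec: localization}

We write $\iota$ for the maps $\Gr_{H,S}\to\Gr_{G,S}$ and $\cHck_{H,S}\to\cHck_{G,S}$. They are $\Sigma$-equivariant for the trivial action on the source.

\subsection{Fixed points}\label{ssec: fixed}
Since $\ell\neq p$, the automorphism $\sigma$ is semisimple, so it preserves a Borel pair of $G_{\overline E}$ \cite[Theorem 7.5]{St}. The sum $\mu$ of the positive coroots is then a cocharacter of $H_{\overline E}$ that is regular in $G$. After conjugation in $H$ it factors through a maximal $E$-torus $T_H\subset H$, and so is defined over $E^s$.

Let $T=Z_G(\mu)$ and let $B=TU$ be the Borel subgroup determined by $\mu$. Both are $\sigma$-stable. The group $T^\sigma=Z_H(\mu)$ is connected, hence equal to $T_H$. Therefore $B^\sigma$, the parabolic subgroup of $H$ determined by $\mu$, is a Borel subgroup. We use these pairs to define the weight functors of $G$ and $H$.

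\begin{lemma}\label{lem: fixed}
The map $\iota\colon\Gr_{H,S}\to\Gr_{G,S}$ is a closed immersion, and $\Sigma$ acts freely on its complement. For $\nu\in X_*(T_H)$ we have $\iota^{-1}(\Gr^\nu_{G,S})=\Gr^\nu_{H,S}$.
\end{lemma}

\begin{proof}
The map is injective because $H$ is closed in $G$. By the Cartan decomposition, only finitely many Schubert cells for $H$ map into a given one for $G$. So $\iota$ is proper over each finite union of Schubert varieties, and hence is a closed immersion. It sends $\Gr_{H,S}^\nu$ into $\Gr^\nu_{G,S}$. As these loci partition the geometric points, the last assertion follows.

Since $\Sigma$ has prime order, it remains to show that a $\sigma$-fixed point of \eqref{eq: iwasawa} comes from $H(\mathsf F)$. Its index $\lambda$ is fixed, so $t^\lambda\in H(\mathsf F)$ and we may assume $\lambda=0$. The filtration of $U(\mathsf O)$ by height of roots is finite and $\sigma$-stable, and its quotients are $\mathsf O$-modules, on which $\ell$ is invertible. Hence $\rH^1(\Sigma,U(\mathsf O))$ is trivial, and every fixed coset in $U(\mathsf F)/U(\mathsf O)$ contains a fixed element.
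\end{proof}

\subsection{Equivariant homology}\label{ssec: homology}
For $M\in D(Y)$ with an action of $\Sigma$, let $M_{h\Sigma}\in D(Y)$ be its homotopy coinvariants. Being a colimit, this commutes with pullback, with $f_!$, and with tensoring by a complex with trivial action. If $M$ is a sheaf, then $\cH^{-n}(M_{h\Sigma})=\rH_n(\Sigma,M)$. By the periodic resolution of $\F_\ell$, this is $\rT^0(M)$ for odd $n>0$ and $\rT^1(M)$ for even $n>0$.

\begin{prop}\label{prop: localization}
Let $\cF$ be a $\Sigma$-equivariant complex in $D^{\geq a}(\Gr_{G,S})$. The restriction map
\[
(r_{G!}\cF)_{h\Sigma}\longrightarrow(r_{H!}\iota^*\cF)_{h\Sigma}
\]
is an isomorphism on cohomology sheaves in degrees less than $a-1$.
\end{prop}

\begin{proof}
Choose a $\Sigma$-stable finite union of Schubert varieties supporting $\cF$, and let $f\colon Y\to S$ be the complement of $\Gr_{H,S}$ in it. The fiber of the restriction map is $(f_!(\cF|_Y))_{h\Sigma}$. We must show that it lies in $D^{\geq a}$.

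By Lemma \ref{lem: fixed}, $f=\bar f\circ\kappa$, where $\kappa\colon Y\to Y/\Sigma$ is a $\Sigma$-torsor. The functor $\bar f_!$ is defined. Indeed, $f$ is partially proper, because the closed subset we removed is stable under generalization. It is also representable in locally spatial diamonds and of finite $\mathrm{dim.trg}$. These properties pass to $\bar f$: finite \'etale covers of $\Spa(R,R^+)$ do not depend on $R^+$, the quotient of a spatial diamond by a free action of a finite group is spatial, and geometric points lift along $\kappa$.

Write $\cF|_Y=\kappa^*\cF'$ with $\cF'\in D^{\geq a}(Y/\Sigma)$. The map $(\kappa_!\kappa^*\cF')_{h\Sigma}\to\cF'$ is an isomorphism, as one sees after trivializing the torsor. Therefore $(f_!(\cF|_Y))_{h\Sigma}\cong\bar f_!\cF'\in D^{\geq a}$.
\end{proof}

\section{The Brauer functor}\label{sec: brauer}

\subsection{Equivariant Satake sheaves}
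For a $\Sigma$-equivariant $X\in\Sat_G(S)$ put
\[
A(X)=(\iota^*X)_{h\Sigma}\in D(\cHck_{H,S}).
\]
Tensor $\iota^*X$ with the exact sequence $0\to\F_\ell\to\F_\ell[\Sigma]\xrightarrow{1-\sigma}\F_\ell[\Sigma]\to\F_\ell\to0$. This gives a natural map $A(X)\to A(X)[2]$. Its cone is bounded, because $(\F_\ell[\Sigma]\otimes\iota^*X)_{h\Sigma}=\iota^*X$ is bounded. Hence the transition maps in
\[
\Psi(X)=\varprojlim_{n\text{ odd}}\pH^{-n}(A(X))
\]
are isomorphisms for $n\gg0$. The functor $\Psi$ is additive, commutes with base change in $S$, and kills $\F_\ell[\Sigma]\otimes X$. Since $A(\cS_\one)=\bigoplus_{i\geq0}\cS_\one[i]$, we have $\Psi(\cS_\one)=\cS_\one$.

\begin{prop}\label{prop: ULA}
For all $n\gg0$, of either parity, $\pH^{-n}(A(X))$ lies in $\Sat_H(S)$. Moreover $F_0(\Psi(X))\cong\rT^0(F_0(X))$, naturally in $X$, wherever the weight functors are defined.
\end{prop}

\begin{proof}
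Work \'etale locally on $S$. Let $\nu\in X_*(T_H)$, and apply Proposition \ref{prop: localization} to the extension by zero of $X|_{\Gr^\nu_{G,S}}$. With Lemma \ref{lem: fixed} and the t-exactness of the weight functors, this gives for $n\gg0$
\begin{align*}
F_\nu\bigl(\pH^{-n}(A(X))\bigr)
&=\cH^{-n+\langle2\rho_H,\nu\rangle}\Bigl(\bigl(r_{H!}(\iota^*X|_{\Gr_{H,S}^\nu})\bigr)_{h\Sigma}\Bigr)\\
&\cong\cH^{-n+\langle2\rho_H,\nu\rangle}\Bigl(\bigl(r_{G!}(X|_{\Gr_{G,S}^\nu})\bigr)_{h\Sigma}\Bigr)
=\rH_{n+\langle2\rho_G-2\rho_H,\nu\rangle}(\Sigma,F_\nu(X)).
\end{align*}
Only finitely many $\nu$ contribute, so the bound on $n$ depends only on the support of $X$. Since $F_\nu(X)$ is a local system of finite rank, so is the last term. The criterion of \S\ref{sssec: weights} now gives the first assertion. The second is the case $\nu=0$ with $n$ odd.
\end{proof}

\subsection{Construction and properties}
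For $V\in\Rep(\lc G^I)$ let $\Nm V=\bigotimes_{i\in\Z/\ell}V$. It is a representation of $\lc G^I\rtimes\Sigma$, where $g\in\lc G^I$ acts on the $i$th factor through $\sigma^{-i}(g)$ and $\sigma$ moves the $i$th factor to position $i+1$.

\begin{defn}
Define $b(V)\in\Rep(\lc H^I)$ by $\cS_{b(V)}=\Psi(\cS_{\Nm V})$. For a $\chG^I$-equivariant map $h\colon V\to V'$, let $b(h)\colon b(V)\to b(V')$ be the $\chH^I$-equivariant map corresponding to $\Psi(h^{\otimes\ell})$ under \eqref{eq: geometric maps}.
\end{defn}

From now on we extend scalars in $b(V)$ to $k$ whenever elements of $\lc H(k)^I$ act.

\begin{prop}\label{prop: b}
The functors $b$ have the following properties.
\begin{enumerate}
\item They are additive, and $b(\one)=\one$.
\item They commute with merging legs, compatibly with composition.
\item If $h$ is $\chG^I$-equivariant and $\delta\in\lc H(k)^I$ has image $\bar\delta\in\Gamma^I$, then $\delta\, b(h)\,\delta^{-1}=b(\bar\delta h\bar\delta^{-1})$.
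\item If $v\colon\one\to V$ is a nonzero map in $\Rep(\lc G)$, then $b(v)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The group $\Sigma$ freely permutes the mixed terms in the expansion of $(h+h')^{\otimes\ell}$. Their sum therefore has the form $\sum_i\sigma^ic\,\sigma^{-i}$ with $c$ a $\chG^I$-equivariant map. It factors through $\F_\ell[\Sigma]\otimes\Nm V$, which $\Psi$ kills. We have already seen that $\Psi(\cS_\one)=\cS_\one$.

(2) and (3) hold because $\Psi$ commutes with base change: along diagonals for (2), and along the automorphism $\bar\delta$ of $(\Div^1_{E'})^I$ for (3).

(4) The space $F_0(\cS_{\Nm V})_{\bar x}$ is a $\Sigma$-stable subspace of $\Nm V$. By Proposition \ref{prop: ULA}, it suffices to show that $v^{\otimes\ell}$ is nonzero in $\rT^0(\Nm V)$. Choose a linear form $\xi$ with $\xi(v)=1$. Then $\xi^{\otimes\ell}$ is $\sigma$-invariant, so it kills the image of $N$, and it takes the value $1$ on $v^{\otimes\ell}$.
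\end{proof}

Using (2), we identify the vector space underlying $b(V)$ with the one obtained by merging all legs. A triple $(V,\alpha,\beta)$ for $G$ then gives a triple $(b(V),b(\alpha),b(\beta))$ for $H$.

\section{The $\sigma$-dual homomorphism}\label{sec: dual}

\subsection{Construction}
The following theorem is a formal consequence of Proposition \ref{prop: b}.

\begin{thm}\label{thm: psi}
There is a homomorphism of $k$-group schemes $\psi\colon\lc H_k\to\lc G_k$ over $\Gamma$ such that
\begin{equation}\label{eq: psi}
\beta\circ\psi(\delta)\circ\alpha=b(\beta)\circ\delta\circ b(\alpha)
\end{equation}
for all $I$, all triples $(V,\alpha,\beta)$, and all $\delta\in\lc H(k)^I$.
\end{thm}

\begin{proof}
The numbers (1)--(4) refer to Proposition \ref{prop: b}. Extend $b$ to infinite-dimensional algebraic representations by taking the colimit over finite-dimensional subrepresentations. The four properties persist. Let $R=\cO(\chG)=\cO(\lc G/\Gamma)$, on which $\lc G$ acts by left translation, and let $e\colon\one\to R$ be the inclusion of the constants. Put
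\[
M=b(R),\qquad m=b(e)(1)\in M .
\]
By (4), $m\neq0$.

For $V\in\Rep(\lc G^I)$ let $\ul V$ be $V$ with the trivial action. View $R\otimes V$ as the space of $V$-valued functions on $\chG$. The formula $(\theta_V\phi)(x)=x\cdot\phi(x)$ defines an isomorphism $\theta_V\colon R\otimes\ul V\to R\otimes V$, equivariant for the diagonal $\chG$. By (1) and (2), $b(\theta_V)$ is an identification
\[
M\otimes V\cong b(R\boxtimes V),
\]
where $R$ is placed on an extra leg $0$. For $\delta\in\lc H(k)^I$ let $u_V(\delta)$ be the automorphism of $M\otimes V$ given by the action of $(1,\delta)$. It is multiplicative in $\delta$, natural in $V$, and compatible with merging legs in $I$.

\emph{Step 1: exterior products.} Let $V=V_1\boxtimes\dots\boxtimes V_s$. We claim that $u_V(1,\dots,\delta_i,\dots,1)$ is $u_{V_i}(\delta_i)$, acting on $M\otimes V_i$, tensored with the identity of $V'=\bigotimes_{j\neq i}V_j$. By (2) we may merge all legs other than $i$ into the leg $0$, which gives the representation $(R\otimes V')\boxtimes V_i$. The isomorphism
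\[
\theta_{V'}\boxtimes1\colon(R\otimes\ul{V'})\boxtimes V_i\longrightarrow(R\otimes V')\boxtimes V_i
\]
commutes with $\chG^2$ and with $1\times\Gamma$. By (3), its image under $b$ commutes with $(1,\delta_i)$. Its source is $(R\boxtimes V_i)\otimes\ul{V'}$, and $\theta_V$ is the composite of $\theta_{V_i}$ and $\theta_{V'}$. The claim follows by additivity.

\emph{Step 2: a family of homomorphisms.} For $V\in\Rep(\lc G)$ and $\delta\in\lc H(k)$, view $u_V(\delta)$ as a matrix with entries in $\End_k(M)$. Let $\cA$ be the $k$-algebra generated by the entries of all these matrices. The operators $u_{V\boxtimes V'}(\delta,1)$ and $u_{V\boxtimes V'}(1,\delta')$ commute. By Step 1, this says that the entries of $u_V(\delta)$ commute with those of $u_{V'}(\delta')$. So $\cA$ is commutative. Step 1 also gives
\[
u_{V\otimes V'}(\delta)=u_{V\boxtimes V'}(\delta,\delta)=u_V(\delta)\otimes_\cA u_{V'}(\delta).
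\]
In particular $u_\one(\delta)=1$. A natural family of automorphisms of the modules $\cA\otimes V$ that respects tensor products comes from a unique point of $\lc G(\cA)$ \cite[Proposition 2.8]{DM}. We thus get a homomorphism
\[
u\colon\lc H(k)\longrightarrow\lc G(\cA).
\]
For every $V\in\Rep(\lc G^I)$ and $\delta\in\lc H(k)^I$, the operator $u_V(\delta)$ is the action of $u(\delta)\in\lc G(\cA)^I$. Indeed, this holds for exterior products by Step 1. Any $V$ embeds in $\ul V\otimes\cO(\lc G)^{\boxtimes I}$, hence in a direct sum of exterior products.

\emph{Step 3: invariant functions.} Let $(V,\alpha,\beta)$ be a triple with function $f$. We claim that
\begin{equation}\label{eq: eigenvector}
f(u(\delta))\,m=\bigl(b(\beta)\circ\delta\circ b(\alpha)\bigr)\,m .
\end{equation}

First we check that a trivial leg acts trivially. Let $a$ be the action of $(\delta_0,1)$ on $b(\one\boxtimes V)$. By (2), each of $(\delta_0,1,1)$, $(1,\delta_0,1)$ and $(\delta_0,\delta_0,1)$ acts on $b(\one\boxtimes\one\boxtimes V)$ by $a$. So $a^2=a$, and $a=1$. Merging the leg $0$ into a leg of $I$ now shows that $(1,\delta)$ acts on $b(\one\boxtimes V)$ as $\delta$ acts on $b(V)$. Hence $b(e\boxtimes1)\colon b(V)\to M\otimes V$ intertwines $\delta$ with $u_V(\delta)$.

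Since $\alpha$ and $\beta$ are $\chG$-invariant, we have $\theta_V\circ(1\otimes\alpha)=1\otimes\alpha$ and $(1\otimes\beta)\circ\theta_V=1\otimes\beta$. So $b(1_R\otimes\alpha)$ and $b(1_R\otimes\beta)$ are identified with $1_M\otimes\alpha$ and $1_M\otimes\beta$. By functoriality of $b$,
\[
b(e)\circ b(\beta)\circ\delta\circ b(\alpha)=(1_M\otimes\beta)\circ u_V(\delta)\circ(1_M\otimes\alpha)\circ b(e).
\]
By Step 2 this is \eqref{eq: eigenvector}.

\emph{Step 4: specialization.} The ring $\bar\cA=\cA/\Ann(m)\cong\cA m$ is nonzero. For $V\in\Rep(\lc G)$ and $v\in V$, the vector $m\otimes v$ lies in a finite-dimensional algebraic subrepresentation of $b(R\boxtimes V)$. Every $c\in\cO(\lc G)$ is a matrix coefficient of some $V$. Hence $\delta\mapsto c(u(\delta))\in\bar\cA$ is a regular function on $\lc H_k$ with values in a finite-dimensional subspace of $\bar\cA$.

If $V\in\Rep(\Gamma)$, then any vector $\alpha$ and linear form $\beta$ make a triple, and $b(\beta)\circ\delta\circ b(\alpha)=\beta\circ\bar\delta\circ\alpha$ by (1) and (3). So \eqref{eq: eigenvector} shows that $c(u(\delta))=c(\bar\delta)$ in $\bar\cA$ for $c\in\cO(\Gamma)$. Since $\cO(\lc G)$ is finitely generated over $\cO(\Gamma)$, it follows that $\bar\cA$ is a finitely generated $k$-algebra.

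By the Nullstellensatz there is a $k$-algebra map $\bar\cA\to k$. Let $\psi\colon\lc H(k)\to\lc G(k)$ be the corresponding specialization of $u$. It lies over $\Gamma$, and it satisfies \eqref{eq: psi} by \eqref{eq: eigenvector}. It pulls back regular functions to regular functions. As $\lc H_k$ is reduced with dense $k$-points, $\psi$ is a homomorphism of group schemes.
\end{proof}

Restricting from $\Gamma$ to $W_E$, we regard $\psi$ as an $L$-homomorphism $\ld H\to\ld G$. From now on $\psi$ is any homomorphism as in Theorem \ref{thm: psi}.

\subsection{Comparison with Feng's homomorphism}
By (E3), the formula \eqref{eq: psi} determines $(\psi\circ\rho)^{\mathrm{ss}}$ up to conjugacy for every $L$-parameter $\rho$ of $H$. So the choice in Step 4 does not affect Theorem \ref{thm: main}.

\begin{remark}\label{rem: comparison}
On a sheaf $\cS_V$ defined over $\F_\ell$, Feng's functor \cite[Definition 6.3.1]{Fe} is $\pH^0((\iota^*\cS_{\Nm V})^{t\Sigma}[\epsilon])\otimes k$. Here $(-)^{t\Sigma}$ is the cone of the norm map $(-)_{h\Sigma}\to(-)^{h\Sigma}$, and $\epsilon$ is a locally constant function on the Hecke stack of $H$ that vanishes on the unit section. For a bounded complex, $(-)^{t\Sigma}$ is $2$-periodic and $(-)^{h\Sigma}$ is bounded below. Thus $\pH^0((-)^{t\Sigma})\cong\pH^{-n}((-)_{h\Sigma})$ for large odd $n$, naturally and compatibly with base change.

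His functor therefore agrees with $b$ on the open and closed locus $\epsilon=0$. The right side of \eqref{eq: psi} involves only the summand of $\cS_{b(V)}$ supported there. His $\sigma$-dual homomorphism is defined so that his functor is restriction along it \cite[\S7.2]{Fe}. Hence it satisfies \eqref{eq: psi}, and everything below applies to it.
\end{remark}

\section{Excursion operators on Tate cohomology}\label{sec: excursion}

\subsection{Formulation}
Let $\Pi$ be a smooth representation of $G(E)\rtimes\Sigma$. For $z$ in the Bernstein center of $G(E)$ put $\Nm(z)=\prod_{i\in\Z/\ell}\sigma^i(z)$. Since $\sigma^i(z)$ acts on $\Pi$ as $\sigma^iz\sigma^{-i}$, the operator $\Nm(z)$ commutes with $\sigma$. It therefore acts on Tate cohomology. The same holds for a bounded complex $\Pi$, whose Tate cohomology is that of the total complex of $\cdots\to\Pi\xrightarrow{1-\sigma}\Pi\xrightarrow{N}\Pi\to\cdots$.

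\begin{thm}\label{thm: operators}
Let $\Pi$ be a bounded complex of smooth $k$-representations of $G(E)\rtimes\Sigma$. Let $f\in\cO(\chG\backslash\lc G^I/\chG)$ be defined over $\F_\ell$, and let $\gamma\in W_E^I$. Then for every $j$,
\[
\Nm(\ex_G(f,\gamma))=\ex_H(f\circ\psi,\gamma)\quad\text{on }\rT^j(\Pi).
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm: operators}}

\emph{Step 1: reductions.} Every smooth representation $\Pi'$ of $G(E)\rtimes\Sigma$ embeds in $k[\Sigma]\otimes\Pi'$, which is free over $k[\Sigma]$. So for any large $d\equiv j\pmod2$ there is a quasi-isomorphism $\Pi\to J$ to a bounded complex with $J^i=0$ for $i>d$ and $J^i$ free over $k[\Sigma]$ for $i<d$. The maps $\Pi\to J\leftarrow J^d[-d]$ induce an isomorphism $\rT^j(\Pi)\cong\rT^0(J^d)$ that commutes with both operators. We may therefore assume that $\Pi$ is a single representation and $j=0$.

Choose a triple $(V,\alpha,\beta)$ with function $f$. The $\Sigma$-equivariant triple $(\Nm V,\alpha^{\otimes\ell},\beta^{\otimes\ell})$ has function $\prod_if\circ\sigma^{-i}$. By (E1) and transport of structure, its excursion operator is $\Nm(\ex_G(f,\gamma))$. By \eqref{eq: psi}, the triple $(b(V),b(\alpha),b(\beta))$ has function $f\circ\psi$. The projection $\Pi^\sigma\to\rT^0(\Pi)$ is a surjection of $H(E)$-representations. So it suffices to show that it intertwines the operator of the second triple on $\Pi^\sigma$ with the operator induced by the first on $\rT^0(\Pi)$.

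\emph{Step 2: the comparison map.} Let $\cP_{\Pi^\sigma}$ and $\Phi_{\Pi^\sigma}$ be the constructions of \S\ref{ssec: excursion} for the group $H$. Consider the open subset of $\Gr_{H,S}$ where the modified $H$-bundle is geometrically trivial. There the $\ul{G(E)}$-torsor of trivializations is induced from the $\ul{H(E)}$-torsor. So $\iota^*\cP_\Pi$ restricts to the sheaf associated with $\Pi|_{H(E)}$, with $\sigma$ acting through its action on $\Pi$. By adjunction, the inclusion $\Pi^\sigma\subset\Pi$ gives a map $\cP_{\Pi^\sigma}\to\iota^*\cP_\Pi$, equivariant for the trivial action of $\Sigma$ on the source.

For a $\Sigma$-equivariant $X\in\Sat_G(S)$ we obtain
\begin{equation}\label{eq: comparison}
\Phi_{\Pi^\sigma}(A(X))=\bigl(r_{H!}(\cP_{\Pi^\sigma}\otimes\iota^*X)\bigr)_{h\Sigma}
\longrightarrow\bigl(r_{H!}\iota^*(\cP_\Pi\otimes X)\bigr)_{h\Sigma}
\longleftarrow\Phi_\Pi(X)_{h\Sigma}.
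\end{equation}
We need this only for $\cS_\one$, $\cS_{\Nm V}$ and their base changes. Fix an odd $n$ so large that the following hold for these objects:
\begin{itemize}
\item the right arrow in \eqref{eq: comparison} is an isomorphism on $\cH^{-n}$ (Proposition \ref{prop: localization});
\item $\pH^{-i}(A(X))$ is a Satake sheaf for all $i\geq n$ (Proposition \ref{prop: ULA});
\item $\Psi(X)=\pH^{-n}(A(X))$.
\end{itemize}
Define five sheaves on $S$:
\begin{gather*}
L_1(X)=\cH^0\Phi_{\Pi^\sigma}(\Psi(X)),\qquad
L_2(X)=\cH^{-n}\Phi_{\Pi^\sigma}\bigl({}^p\tau^{\leq-n}A(X)\bigr),\\
L_3(X)=\cH^{-n}\bigl(\Phi_\Pi(X)_{h\Sigma}\bigr),\qquad
L_4(X)=\cH^{-n}\bigl((\tau^{\leq0}\Phi_\Pi(X))_{h\Sigma}\bigr),\qquad
L_5(X)=\rT^0\bigl(\cH^0\Phi_\Pi(X)\bigr).
\end{gather*}
There are maps
\begin{equation}\label{eq: zigzag}
L_1\longleftarrow L_2\longrightarrow L_3\longleftarrow L_4\longrightarrow L_5 .
\end{equation}
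The map $L_2\to L_3$ comes from ${}^p\tau^{\leq-n}A(X)\to A(X)$ and \eqref{eq: comparison}, and the other three are truncation maps. All of this is natural in $X$ and compatible with base change in $S$.

\emph{Step 3: geometric constancy.} Take $X=\cS_{\Nm V}$. By \S\ref{ssec: excursion}, $\Phi_\Pi(X)$ is geometrically constant. Hence so are $L_3(X)$, $L_4(X)$ and $L_5(X)$. The same result for $H$ applies to $L_1(X)$.

For $L_2(X)$, note that on complexes supported in the support of $\iota^*X$, the functor $\Phi_{\Pi^\sigma}$ sends ${}^pD^{\leq0}\subset D^{\leq0}$ into $D^{\leq c}$ for some $c\geq0$. Therefore
\[
L_2(X)=\cH^{-n}\Phi_{\Pi^\sigma}\bigl({}^p\tau^{\geq-n-c}\,{}^p\tau^{\leq-n}A(X)\bigr).
\]
This truncation is a finite extension of shifts of Satake sheaves. So $L_2(X)$ is geometrically constant too.

\emph{Step 4: conclusion.} By Step 3, the composite \eqref{eq: excursion} for the equivariant triple $(\Nm V,\alpha^{\otimes\ell},\beta^{\otimes\ell})$ and $\gamma$ is defined for each $L_i$, and the maps \eqref{eq: zigzag} intertwine these five endomorphisms. For $L_1$ the endomorphism is $\ex_H(f\circ\psi,\gamma)$ on $\Pi^\sigma$, by the definition of $b$. For $L_5$ it is the one induced by $\Nm(\ex_G(f,\gamma))$ on $\rT^0(\Pi)$.

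Finally, $A(\cS_\one)=\bigoplus_{i\geq0}\cS_\one[i]$ and $\Phi_\Pi(\cS_\one)=\Pi$. So on $\cS_\one$ the diagram \eqref{eq: zigzag} reads
\[
\Pi^\sigma=\rH_n(\Sigma,\Pi^\sigma)\longrightarrow\rH_n(\Sigma,\Pi)=\rH_n(\Sigma,\Pi)=\rT^0(\Pi),
\]
where the arrow is induced by the inclusion. This is the projection $\Pi^\sigma\to\rT^0(\Pi)$, which thus intertwines the two operators. \qed

\section{The Treumann--Venkatesh Conjecture}\label{sec: TV}

\subsection{Proof of Theorem \ref{thm: main}(2)}
Let $f$ and $\gamma$ be as in Theorem \ref{thm: operators}. By (E2), $z=\ex_G(f,\gamma)$ acts on $\Pi$ by a scalar $c$. Each $\sigma^iz\sigma^{-i}$ acts by the same scalar, so $\Nm(z)$ acts by $c^\ell$. By Theorem \ref{thm: operators}, $\ex_H(f\circ\psi,\gamma)$ acts by $c^\ell$ on $\rT^j(\Pi)$, and hence on its subquotient $\pi$.

On the other hand, $z$ is defined over $\F_\ell$, so it acts on $\Pi^{(\ell)}=\Pi\otimes_{k,\mathrm{Frob}}k$ as $z\otimes1$. This is again the scalar $c^\ell$. Applying (E2) to $\Pi^{(\ell)}$ and to $\pi$ gives
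\[
f\bigl(\rho_{\Pi^{(\ell)}}(\gamma)\bigr)=c^\ell=f\bigl(\psi(\rho_\pi(\gamma))\bigr).
\]
The result follows from (E3). \qed

\subsection{Proof of Theorem \ref{thm: main}(1)}
Let $K$ be as in \S\ref{ssec: statement} and take $\Pi=k[G(E)/K]$. Then $\ex_G(f,\gamma)$ acts on $\Pi$ by an $\F_\ell$-valued element $h_G(f,\gamma)$ of $\End_{G(E)}(\Pi)=\sH(G,K)$. For every character $\chi$ of this algebra,
\begin{equation}\label{eq: satake}
\chi(h_G(f,\gamma))=f(\rho_\chi(\gamma)).
\end{equation}
Indeed, by the Satake isomorphism \cite[\S7]{TV}, $\chi$ occurs on the $K$-fixed line of a normalized principal series, induced from an unramified character with parameter $\rho_\chi$. The element $\ex_G(f,\gamma)$ acts by $\chi(h_G(f,\gamma))$ on the subrepresentation generated by this line, and so on an irreducible quotient of it. That quotient has Fargues--Scholze parameter $\rho_\chi$, by compatibility with class field theory and parabolic induction \cite[Theorem I.9.6]{FS}. So \eqref{eq: satake} follows from (E2). The same formula holds for $H$.

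Free $\Sigma$-orbits in $G(E)/K$ contribute nothing to Tate cohomology. Hence $\rT^0(\Pi)=k[H(E)/K^\sigma]$, and a $\sigma$-invariant $h\in\sH(G,K)$ acts on it by $\Br(h)$. Theorem \ref{thm: operators} therefore says that $\br(h_G(f,\gamma))=h_H(f\circ\psi,\gamma)$. Apply a character $\chi$ of $\sH(H,K^\sigma)$ and use \eqref{eq: satake} on both sides. We get $f(\rho_{\chi\circ\br}(\gamma))=f(\psi(\rho_\chi(\gamma)))$, and (E3) finishes the proof. \qed

\subsection{The derived version}
Let $\Exc_G$ be the excursion algebra over $k$ \cite[VIII.3.4]{FS}. It is generated by symbols $[f,\gamma]$ that act on representations by $\ex_G(f,\gamma)$. Composition with $\psi$ defines $\psi^*\colon\Exc_G\to\Exc_H$, sending $[f,\gamma]$ to $[f\circ\psi,\gamma]$. The symbols with $f$ defined over $\F_\ell$ generate an $\F_\ell$-form of $\Exc_G$. Let $\varphi$ be the Frobenius-semilinear automorphism fixing this form, and let $\mathrm{Fr}$ be the $k$-linear endomorphism with $\varphi(\mathrm{Fr}(a))=a^\ell$.

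\begin{cor}\label{cor: derived}
Let $\Pi$ be a bounded complex of smooth $k$-representations of $G(E)\rtimes\Sigma$. If a prime $\mathfrak p\subset\Exc_H$ lies in the support of $\rT^j(\Pi)$, then $(\psi^*)^{-1}(\mathfrak p)=\mathrm{Fr}^{-1}(\mathfrak q)$ for a prime $\mathfrak q\subset\Exc_G$ in the support of $\rH^*(\Pi)$.
\end{cor}

\begin{proof}
The action of $\Nm(a)$ on $\rT^j(\Pi)$ is multiplicative and Frobenius-semilinear in $a\in\Exc_G$. It is also additive, because the sum of the mixed terms of $\Nm(a+a')$ factors through $k[\Sigma]\otimes\Pi$. By Theorem \ref{thm: operators} it agrees with the action of $\psi^*\varphi(a)$ on generators, and hence for all $a$.

Put $\mathfrak q=(\psi^*\varphi)^{-1}(\mathfrak p)$, so that $\mathrm{Fr}^{-1}(\mathfrak q)=(\psi^*)^{-1}(\mathfrak p)$. Suppose that $\rH^*(\Pi)_{\mathfrak q}=0$. Then inverting the elements $\Nm(a)$ with $a\notin\mathfrak q$ makes $\Pi$ acyclic, and so kills $\rT^j(\Pi)$. These elements act on $\rT^j(\Pi)$ as the elements $\psi^*\varphi(a)\notin\mathfrak p$. Hence $\rT^j(\Pi)_{\mathfrak p}=0$, a contradiction.
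\end{proof}

\end{document}
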